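\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Frow}{\overline{F}}
\newcommand{\Fcol}{\widetilde{F}}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Exponential bounds in Graham's theorem]{Exponential bounds in Graham's theorem on monochromatic triangles of a prescribed area}
\author{Claude}
\date{Autonomous unpublished manuscript}

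\begin{abstract}
Graham proved in 1980 that for every $r$ there is an integer $T$ such that each $r$-coloring of $\Z^2$ has a monochromatic triple $(x,y)$, $(x+a,y)$, $(x,y+b)$ with $ab=T$. His proof bounds $T$ by a tower whose height grows with $r$, and he asked whether a reasonable bound is possible. We show that the least such $T$ lies between $\exp(cr^2)$ and $\exp(r^C)$. The proof is an arithmetic version of the averaging over area-preserving dilations that Bulj and Kova\v{c} used for measurable planar sets.

We then obtain exponential bounds for right-angled simplices of a prescribed volume in every dimension. This answers a question of Kova\v{c} on arbitrary, not necessarily measurable, colorings of a large cube.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Conventions on averages and implicit constants are collected in Subsection~\ref{subsec:notation}.

\subsection{Colorings with no hyperbolic corners}
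Following the terminology of \cite{BK}, we call a triple
\begin{equation}\label{eq:pattern}
(x,y),\ (x+a,y),\ (x,y+b)\qquad\text{with } a,b\in\N,\ ab=T,
\end{equation}
a \emph{hyperbolic corner} with product $T$. It spans a right triangle of area $T/2$. Our first result concerns the smallest product that cannot be avoided with a given number of colors.

\begin{theorem}\label{thm:main}
Let $T(r)$ be the least positive integer $T$ such that every $r$-coloring of $\Z^2$ has a monochromatic triple \eqref{eq:pattern}. There are absolute constants $c,C>0$ such that, for $r\geq10$,
\begin{equation}\label{eq:main}
\exp(cr^2)\leq T(r)\leq\exp(r^C).
\end{equation}
Moreover, there are $T,n\leq\exp(r^C)$ such that every $r$-coloring of $[n]^2$ already has a monochromatic triple \eqref{eq:pattern}.
\end{theorem}

Thus $\log\log T(r)$ has the order of $\log r$. We have not tried to optimize $C$, and we do not determine the correct power of $r$ in \eqref{eq:main}. The upper bound is proved in Section~\ref{sec:upper}. It comes from the following counting statement.

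\begin{theorem}\label{thm:count}
For every $\eta\in(0,1/2]$ there is a positive integer $T_\eta\leq\exp(\eta^{-C})$, with $C$ absolute, that has the following property. Let $T$ be a positive multiple of $T_\eta$, let $n\geq4T/\eta$, and let $A\subseteq[n]^2$ have $\alpha n^2$ elements. Then there are $a,b\in\N$ with $ab=T$ such that $A$ contains the triple \eqref{eq:pattern} for at least $(\alpha^3-\eta)n^2$ points $(x,y)$.
\end{theorem}

The existence of $T(r)$ is a theorem of Graham \cite{Gra80}, who was answering a question of Gurevich. He applies van der Waerden's theorem once for each color, and the length of each progression is governed by the van der Waerden number from the neighboring step. The outcome is a tower of exponentials whose height grows with $r$. Graham \cite[p.~97]{Gra80} asked whether the theorem could be proved with a reasonable number of lattice points; see also the discussion in \cite[\S1.1]{Kov}. We know of no earlier bound for $T(r)$ by a tower of bounded height.

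Triangles of unrestricted shape are easier to find. Dumitrescu and Jiang \cite{DJ10} gave a short proof of the coloring theorem for them, and a density argument suggested by Graham is worked out in \cite[App.~B]{BK}. Both still need very long arithmetic progressions, so Theorems~\ref{thm:main} and~\ref{thm:count} improve the bounds for this variant too. There is also much quantitative work on lattice corners whose legs are polynomials in a common parameter, see for instance \cite{GMZ26}, but the area of those corners is not fixed.

The work closest to ours is that of Bulj and Kova\v{c} \cite{BK}. They showed that a measurable subset of $[0,R]^2$ with no triple $(x,y)$, $(x+t,y)$, $(x,y+1/t)$, $t>0$, has measure $O(R^2(\log\log R/\log R)^{1/4})$. This does not transfer to the lattice, because rounding the vertices destroys the equation $ab=T$. We do, however, take our strategy from their paper. The dilations $(x,y)\mapsto(\lambda x,y/\lambda)$ preserve the problem, so all eccentricities of the corner count equally. One splits the count into a structured, an error, and a uniform part, and one averages over the scales instead of selecting one. In our setting the measure $d\lambda/\lambda$ is replaced by a nearly dilation invariant probability distribution on the divisors of $T$. The Hölder argument for the structured part is the same as in \cite{BK}.

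The uniform part needs a different treatment. In \cite{BK} it is bounded by a variant of the trilinear smoothing inequality of Christ, Durcik, and Roos \cite{CDR21}, which relies on a continuum of corners. We use the dilations once more. Three applications of the Cauchy--Schwarz inequality lead to a correlation of four points in a single row. A dilation brings these points into two pairs, each with a fixed gap, at a distance that is a quadratic function of a free integer parameter. A square function estimate over arithmetic scales replaces the quadratic average by a linear one. After this, three of the four points can be held fixed, and near-orthogonality in the fourth finishes the proof.

Several other ingredients have precedents. Multiplicative Følner averaging appears in the work of Bergelson and Moreira \cite{BM17}, and the rows of our random field are approximate versions of the strongly stationary processes studied in \cite{Fra04}. The first Cauchy--Schwarz step produces a pattern of the type $x$, $x+t$, $x+1/t$, which Bourgain and Chang \cite{BC17} treated in finite fields. Nested major arcs for the squares are familiar from energy increment proofs of Sárközy's theorem; compare \cite{Gre02}. The random thinning that saves us a second exponential is in the spirit of Alon and Roichman \cite{AR94}.

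Coloring by residue classes shows that $T(r)$ is divisible by every integer up to $r$, which gives the familiar lower bound $e^{(1+o(1))r}$. In Section~\ref{sec:lower} we show that it is also divisible by every prime up to $r^2/50$.

\subsection{Simplices of a prescribed volume}
Graham also proved his theorem in higher dimensions. Kova\v{c} \cite[Problem~1]{Kov} posed the following Euclidean form of the quantitative question, which we paraphrase.

\begin{quote}
\emph{Fix $d\geq2$. Is there a bound of reasonable size on $R$, in terms of $r$, which ensures that every $r$-coloring of a cube of side $R$ and dimension at least $d$ has a monochromatic right-angled $d$-simplex of volume $1$?}
\end{quote}

He obtained $R=\exp(O_d(r^{9d^2}))$ for measurable colorings of cubes of dimension at least $d+1$. The theorem of Bulj and Kova\v{c} gives $R=\exp(O(r^4\log r))$ for measurable colorings of a square. Our next result needs neither measurability nor an extra dimension, though its exponent is not explicit.

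\begin{theorem}\label{thm:simplices}
There is an absolute constant $C$ such that the following hold for every $d\geq2$.
\begin{itemize}
\item[(a)] For each $\delta\in(0,1]$ there are positive integers $T,n\leq\exp((d/\delta)^{Cd})$ such that every $A\subseteq[n]^d$ with $|A|\geq\delta n^d$ contains points
\[ z,\ z+a_1\mathbf{e}_1,\ \ldots,\ z+a_d\mathbf{e}_d\qquad\text{with } a_i\in\N,\ a_1\cdots a_d=T. \]
\item[(b)] If $R\geq\exp((dr)^{Cd})$, then every $r$-coloring of $[0,R]^d$ has a monochromatic right-angled $d$-simplex of volume $1$ whose perpendicular edges are parallel to the axes.
\end{itemize}
\end{theorem}

A cube of larger dimension is handled by passing to a face. In part (a) an exponential bound cannot be avoided, since the sets $\{z:q\mid z_1\}$ force $T$ to be divisible by every $q\leq1/(2\delta)$.

\subsection{Notation}\label{subsec:notation}
We put $\N=\{1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$, and $e(\theta)=e^{2\pi i\theta}$. The standard basis vectors are $\mathbf{e}_1,\ldots,\mathbf{e}_d$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. Constants implicit in $\lesssim$ and $O(\cdot)$ are absolute unless a subscript says otherwise.

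The symbol $\Av$ denotes the average over a finite set or multiset. The symbol $\E$ is reserved for the expectation on the probability space of Section~\ref{sec:upper}, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to the corresponding $\mathrm{L}^2$ space. The \emph{height} of a positive rational number $u/v$ in lowest terms is $\max\{u,v\}$.

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Fix an integer $N\geq100$ and put $L:=256N^2$. Let $\cS_0$ be a finite set of positive rationals that contains $[L]$. It will be specified in Subsection~\ref{subsec:uniform} and will depend only on $N$. Define
\[ \cS:=\bigl\{|si+i'| : s\in\cS_0,\ i,i'\in\Z,\ |i|,|i'|\leq L\bigr\}\setminus\{0\}. \]
Write each $s\in\cS$ as $u_s/v_s$ in lowest terms, and set
\begin{equation}\label{eq:T0}
T_0:=\prod_{s\in\cS}(u_sv_s)^L,\qquad \lambda:=\prod_{s\in\cS}u_s^{\nu_s}v_s^{L-\nu_s},
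\end{equation}
where the $\nu_s$ are independent and uniformly distributed in $\{0,\ldots,L-1\}$. Thus $\lambda$ is a random divisor of $T_0$. Multiplying $\lambda$ by $s\in\cS$ amounts to increasing $\nu_s$ by one, so
\begin{equation}\label{eq:folner}
|\E\Psi(s\lambda)-\E\Psi(\lambda)|\leq\frac2L\qquad\text{for } s\in\cS \text{ and } \Psi\colon(0,\infty)\to[-1,1].
\end{equation}

Let $T$ be a positive multiple of $T_0$, and let $A\subseteq[n]^2$ have $\alpha n^2$ elements. Let $f$ be the indicator function of $A+[0,1)^2$, regarded as a subset of the torus $(\R/n\Z)^2$. Choose $(X,Y)$ uniformly from this torus, independently of $\lambda$, and define the random field
\[ F(x,y):=f\Bigl(X+\lambda x,\ Y+\frac{T}{\lambda}y\Bigr),\qquad(x,y)\in\R^2. \]
Its law is invariant under all translations of $\R^2$, and $\E F(x,y)=\alpha$. We also need the fields
\[ \Frow(x,y):=\Av_{i\in[L]}F(x+i,y),\qquad \Fcol(x,y):=\Av_{j\in[L]}F(x,y+j),\qquad G:=F-\Frow. \]
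All four fields take values in $[-1,1]$.

The exact count of corners, a smoothed count, and a count with free legs are
\begin{align*}
\cN^{\mathrm{ex}}&:=\E\,F(0,0)F(1,0)F(0,1),\\
\cN^{\mathrm{sm}}&:=\E\,F(0,0)\Frow(1,0)F(0,1),\\
\cN^{\mathrm{fr}}&:=\E\Av_{x,y\in[L]}F(x,y)\Frow(0,y)\Fcol(x,0).
\end{align*}
As in \cite{BK}, we write
\begin{equation}\label{eq:decomposition}
\cN^{\mathrm{ex}}=\cN^{\mathrm{fr}}+(\cN^{\mathrm{sm}}-\cN^{\mathrm{fr}})+(\cN^{\mathrm{ex}}-\cN^{\mathrm{sm}})
\end{equation}
and call the three terms the structured, the error, and the uniform part.

\subsection{The structured part}

\begin{lemma}\label{lm:structured}
We have $\cN^{\mathrm{fr}}\geq\alpha^3$.
\end{lemma}

\begin{proof}
Fix an outcome and let $\mu$ be the mean of $F$ on $[L]^2$. The row and column means on this square are $\Frow(0,y)$ and $\Fcol(x,0)$. With the convention $0/0=0$, Hölder's inequality gives
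\[ \mu^3\leq\Bigl(\Av_{x,y\in[L]}F(x,y)\Frow(0,y)\Fcol(x,0)\Bigr)\Bigl(\Av_{x,y\in[L]}\frac{F(x,y)}{\Frow(0,y)}\Bigr)\Bigl(\Av_{x,y\in[L]}\frac{F(x,y)}{\Fcol(x,0)}\Bigr). \]
The last two factors are at most $1$. Hence $\cN^{\mathrm{fr}}\geq\E\mu^3\geq(\E\mu)^3=\alpha^3$.
\end{proof}

\subsection{The error part}
After the average over $\lambda$, the correlation of two points in a row hardly depends on their distance. This makes the scale of smoothing irrelevant.

\begin{lemma}\label{lm:dilation}
The following statements hold.
\begin{itemize}
\item[(a)] Let $I,I'\subseteq\R$ have $L$ elements each, and suppose that every positive difference of two elements of $I\cup I'$ lies in $\cS$. Then, for every $y$,
\[ \Bigl\|\Av_{x\in I}F(x,y)-\Av_{x\in I'}F(x,y)\Bigr\|_2^2\leq\frac{12}{L}. \]
The same is true with the two variables interchanged.
\item[(b)] For $s\in\cS_0$ we have $|\E\,G(0,0)G(s,0)|\leq1/N$.
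\item[(c)] Let $s\in\cS_0$, $k\leq4$, and $H_1,\ldots,H_k\in\{F,\Frow,G\}$. For any points $(x_i,y_i)\in\R^2$,
\[ \Bigl|\E\prod_{i=1}^kH_i(x_i,y_i)-\E\prod_{i=1}^kH_i\Bigl(sx_i,\frac{y_i}{s}\Bigr)\Bigr|\leq\frac1N. \]
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\lambda$ by $s\lambda$ turns $F(x,y)$ into $F(sx,y/s)$. The function $\beta(t):=\E\,F(0,0)F(t,0)$ is even and takes values in $[0,1]$. By \eqref{eq:folner}, it satisfies $|\beta(t)-\beta(1)|\leq2/L$ for $t\in\pm\cS$. Consequently, an average of values of $\beta$ is within $3/L$ of $\beta(1)$ if all arguments lie in $\pm\cS\cup\{0\}$ and at most a proportion $1/L$ of them vanish.

The square in (a) equals
\[ \Av_{x,x'\in I}\beta(x-x')-2\Av_{x\in I,\,x'\in I'}\beta(x-x')+\Av_{x,x'\in I'}\beta(x-x'), \]
and the expectation in (b) equals
\[ \beta(s)-\Av_{i\in[L]}\beta(s+i)-\Av_{i\in[L]}\beta(s-i)+\Av_{i,i'\in[L]}\beta(s+i-i'). \]
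In both expressions the coefficients add up to zero, so both are at most $12/L$ in absolute value. For columns we argue in the same way with $\E\,F(0,0)F(0,t)$.

For (c), put $\Frow_s(x,y):=\Av_{i\in[L]}F(x+si,y)$ and $G_s:=F-\Frow_s$. Replacing $\lambda$ by $s\lambda$ turns $\Frow(x,y)$ into $\Frow_s(sx,y/s)$ and $G(x,y)$ into $G_s(sx,y/s)$. By \eqref{eq:folner}, this changes the expectation of the product by at most $2/L$. Part (a), with $I=s[L]$ and $I'=[L]$, and translation invariance give
\[ \|G_s(x,y)-G(x,y)\|_2=\|\Frow_s(x,y)-\Frow(x,y)\|_2\leq\sqrt{12/L} \]
at every point. We may therefore remove the subscripts $s$ one factor at a time. The total error is at most $2/L+4\sqrt{12/L}\leq1/N$.
\end{proof}

We refer to an application of part (c) as \emph{dilating by $s$}.

\begin{lemma}\label{lm:error}
We have $|\cN^{\mathrm{sm}}-\cN^{\mathrm{fr}}|\leq2/N$.
\end{lemma}

\begin{proof}
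Replacing $\Frow(1,0)$ by $\Frow(0,0)$ in $\cN^{\mathrm{sm}}$ costs at most $1/L$. For $j\in[L]\subseteq\cS_0$, dilating by $j$ shows that the result is within $1/N$ of $\E\,F(0,0)\Frow(0,0)F(0,j)$. The average of the latter over $j$ is
\[ \E\,F(0,0)\Frow(0,0)\Fcol(0,0)=\E\Av_{x,y\in[L]}F(x,y)\Frow(x,y)\Fcol(x,y). \]
Since $[2L]\subseteq\cS$, Lemma~\ref{lm:dilation}(a) lets us replace $\Frow(x,y)$ by $\Frow(0,y)$ and $\Fcol(x,y)$ by $\Fcol(x,0)$, at a cost of $\sqrt{12/L}$ each. Finally, $1/L+1/N+2\sqrt{12/L}\leq2/N$.
\end{proof}

\subsection{The uniform part}\label{subsec:uniform}
We need a square function estimate that compares quadratic and linear averages along a sequence of arithmetic scales. It is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}[Square function estimate]\label{lm:square}
For every $N\geq100$ there are an integer $Q$ and nonempty multisets $\cM_1,\ldots,\cM_N$ of integers with the following properties.
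\begin{itemize}
\item[(a)] We have $N^3\leq Q\leq\exp(N^{O(1)})$, and $Q$ is divisible by every element of $[2N]$.
\item[(b)] Each $\cM_j$ has $N^{O(1)}$ elements, all in the interval $(Q^{2j},2Q^{2j}]$.
\item[(c)] Let $W$ be a unitary operator on a Hilbert space and put $W_j:=W^{Q^{2(N-j)}}$. Let $g$ and $c_1,\ldots,c_N$ be integers with $0<|g|<N$ and $0\leq c_j\leq Q^{4j}$. Then, for every vector $\psi$,
\[ \sum_{j=1}^N\Bigl\|\Av_{m\in\cM_j}W_j^{gm^2+c_j}\psi-\Av_{t\in[Q^{4j}]}W_j^{t}\psi\Bigr\|^2\leq5\|\psi\|^2. \]
\end{itemize}
\end{lemma}

Let $\cA_j$ be the multiset of the numbers
\[ Q^{-j}m(k+l),\qquad m\in\cM_j,\quad k,l\in[N], \]
and let $\cA$ be the union of $\cA_1,\ldots,\cA_N$. These will be the horizontal legs of our corners. For $k,l,l'\in[N]$ put
\[ h_k=h_k(l,l'):=\frac1{k+l'}-\frac1{k+l}=\frac{l-l'}{(k+l)(k+l')}. \]
If $l\neq l'$, then $h_1,\ldots,h_N$ are distinct. We now let $\cS_0$ consist of
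\begin{itemize}
\item the elements of $[L]$ and of $\cA$;
\item the numbers $1/b-1/a$, for $a,b\in\cA$ with $a>b$;
\item the numbers $m/(Q^jb)$, for $j\in[N]$, $m\in\cM_j$, $b\in\cA$;
\item the numbers $|h_k(l,l')-h_{k'}(l,l')|$, for $k\neq k'$ and $l\neq l'$ in $[N]$.
\end{itemize}
By Lemma~\ref{lm:square}(a,b), the set $\cS_0$ has $N^{O(1)}$ elements, each of height at most $\exp(N^{O(1)})$. The same then holds for $\cS$, so \eqref{eq:T0} gives
\begin{equation}\label{eq:T0bound}
T_0\leq\exp(N^{O(1)}).
\end{equation}

\begin{lemma}\label{lm:uniform}
With this choice of $\cS_0$ we have $|\cN^{\mathrm{ex}}-\cN^{\mathrm{sm}}|\lesssim N^{-1/16}$.
\end{lemma}

\begin{proof}
The quantity to be estimated is $\Lambda:=\E\,F(0,0)G(1,0)F(0,1)$.

\emph{Step 1: Reduction to two rows.}
For $a\in\cA$ put
\[ V_a:=F(0,-1/a)\,G(a,-1/a). \]
Dilating by $a$ and translating by $(0,-1/a)$, we find that $\Lambda$ is within $1/N$ of $\E\,F(0,0)V_a$. We average over $a$ and apply the Cauchy--Schwarz inequality:
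\[ |\Lambda|\leq\frac1N+\Bigl\|\Av_{j\in[N]}\Av_{a\in\cA_j}V_a\Bigr\|_2. \]
The square of the last norm is at most
\[ \frac1N+\frac2{N^2}\sum_{i<j}\Av_{b\in\cA_i}\Bigl|\Av_{a\in\cA_j}\langle V_b,V_a\rangle\Bigr|. \]
It is therefore enough to prove, for fixed $i\in[N]$ and $b\in\cA_i$, that
\begin{equation}\label{eq:goal}
\frac1N\sum_{j=i+1}^N\Bigl|\Av_{a\in\cA_j}\langle V_b,V_a\rangle\Bigr|\lesssim N^{-1/8}.
\end{equation}

For $j>i$ put $B_j:=Q^jb$. This is an integer divisible by $Q$. Since $b\leq4NQ^i$, we also have $B_j\leq Q^{2j}$. If $a=Q^{-j}m(k+l)\in\cA_j$, then
\[ \frac ab=\kappa(k+l),\qquad\text{where }\kappa=\kappa_{j,m}:=\frac m{B_j}>1. \]
In particular $s:=1/b-1/a$ is positive and belongs to $\cS_0$. Translation by $(0,1/b)$ gives
\[ \langle V_b,V_a\rangle=\E\,F(0,0)F(0,s)G(b,0)G(a,s). \]
Dilating by $s$, we see that this is within $1/N$ of $\Gamma(a/b)$, where
\[ \Gamma(\tau):=\E\,F(0,0)F(0,1)\,G(1-1/\tau,0)\,G(\tau-1,1). \]
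By Hölder's inequality, \eqref{eq:goal} will follow from
\begin{equation}\label{eq:goal2}
\frac1N\sum_{j=i+1}^N\Av_{m\in\cM_j}\Bigl|\Av_{k,l\in[N]}\Gamma\bigl(\kappa_{j,m}(k+l)\bigr)\Bigr|^4\lesssim N^{-1/2}.
\end{equation}

\emph{Step 2: Reduction to one row.}
Fix $\kappa=\kappa_{j,m}$, which belongs to $\cS_0$. Translation by $(-\kappa k,0)$ gives
\[ \Gamma(\kappa(k+l))=\E\,\bigl[F(-\kappa k,0)F(-\kappa k,1)\bigr]\,\bigl[G(\kappa l-1,1)\bigr]\,\gamma_{kl}, \]
where
\[ \gamma_{kl}:=G\Bigl(1-\kappa k-\frac1{\kappa(k+l)},\,0\Bigr). \]
The first bracket does not depend on $l$, the second does not depend on $k$, and both are bounded by $1$. We apply the Cauchy--Schwarz inequality twice for each outcome, and then Jensen's inequality, to obtain
\[ \Bigl|\Av_{k,l}\Gamma(\kappa(k+l))\Bigr|^4\leq\Av_{k,k',l,l'\in[N]}\E\,\gamma_{kl}\gamma_{kl'}\gamma_{k'l}\gamma_{k'l'}. \]
Write $\xi(t):=G(-t,0)$. After translating by $(-1,0)$ and dilating by $\kappa$, each factor $\gamma_{kl}$ becomes $\xi(\kappa^2k+1/(k+l))$, and the expectation changes by at most $1/N$.

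For $t\in\R$ let $U^t$ be the unitary operator induced by the measure-preserving map $(X,Y,\lambda)\mapsto(X-\lambda t,Y,\lambda)$. These operators form a group, they preserve products, and $U^t\xi(t')=\xi(t+t')$. Suppressing the dependence on $l$ and $l'$, put
\[ \varphi_k:=\xi\Bigl(\frac1{k+l}\Bigr)\xi\Bigl(\frac1{k+l'}\Bigr),\qquad\psi_{k}:=\xi(0)\xi(h_k). \]
These random variables are bounded by $1$, and they do not depend on $j$ or $m$. One more translation yields
\begin{equation}\label{eq:onerow}
\Bigl|\Av_{k,l}\Gamma(\kappa(k+l))\Bigr|^4\leq\frac1N+\Av_{k,k',l,l'}\bigl\langle\varphi_k,\,U^{\kappa^2(k'-k)+1/(k'+l)}\psi_{k'}\bigr\rangle.
\end{equation}

\emph{Step 3: Averaging over the scales.}
Fix $k,k',l,l'$ with $k\neq k'$. We apply Lemma~\ref{lm:square}(c) with
\[ W=U^{1/B_N^2},\qquad g=k'-k,\qquad c_j=\frac{B_j^2}{k'+l}\quad(j>i), \]
and with $c_j=0$ for $j\leq i$. The numbers $c_j$ are admissible because $k'+l$ divides $Q$, which divides $B_j$, and because $B_j\leq Q^{2j}$. For $j>i$ we have $W_j=U^{1/B_j^2}$, so the operator in \eqref{eq:onerow} is exactly $W_j^{gm^2+c_j}$. The lemma and the Cauchy--Schwarz inequality in $j$ give
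\[ \frac1N\sum_{j=i+1}^N\Bigl|\Av_{m\in\cM_j}\bigl\langle\varphi_k,W_j^{gm^2+c_j}\psi_{k'}\bigr\rangle-\Av_{t\in[Q^{4j}]}\bigl\langle\varphi_k,U^{t/B_j^2}\psi_{k'}\bigr\rangle\Bigr|\leq\sqrt{\frac5N}. \]
The quadruples with $k=k'$ or $l=l'$ make up a proportion at most $2/N$ of all quadruples. Averaging \eqref{eq:onerow} over $m$ and summing over $j$, we conclude that the left-hand side of \eqref{eq:goal2} is at most
\begin{equation}\label{eq:afterscales}
\frac3N+\sqrt{\frac5N}+\sup_{k,\ l\neq l',\ t\in\R}\ \Av_{k'\in[N]}\bigl|\langle\varphi_k,U^t\psi_{k'}\rangle\bigr|.
\end{equation}
The gain is that the shift $t$ no longer depends on $k'$.

\emph{Step 4: Orthogonality.}
Fix $k$, $t$, and $l\neq l'$. Then
\[ \langle\varphi_k,U^t\psi_{k'}\rangle=\bigl\langle\varphi_k\,\xi(t),\,\xi(t+h_{k'})\bigr\rangle. \]
For $k'\neq k''$ we have $|h_{k'}-h_{k''}|\in\cS_0$, so Lemma~\ref{lm:dilation}(b) gives
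\[ |\langle\xi(t+h_{k'}),\xi(t+h_{k''})\rangle|\leq1/N. \]
Hence $\|\sum_{k'}\pm\xi(t+h_{k'})\|_2^2\leq2N$ for every choice of signs. Since $\|\varphi_k\xi(t)\|_2\leq1$, the supremum in \eqref{eq:afterscales} is at most $\sqrt{2/N}$. This proves \eqref{eq:goal2}.
\end{proof}

\subsection{Proof completion}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By \eqref{eq:decomposition} and Lemmas~\ref{lm:structured}, \ref{lm:error}, and~\ref{lm:uniform},
\[ \cN^{\mathrm{ex}}\geq\alpha^3-O(N^{-1/16}). \]
Choose $N\lesssim\eta^{-16}$, depending only on $\eta$, so that the error is at most $\eta/2$. Put $T_\eta:=T_0$. The bound on $T_\eta$ follows from \eqref{eq:T0bound}.

Some value $a$ of $\lambda$ makes the conditional expectation of $F(0,0)F(1,0)F(0,1)$ at least $\alpha^3-\eta/2$. Both $a$ and $b:=T/a$ are positive integers. This conditional expectation is therefore the proportion of points $(x,y)\in[n]^2$ for which the triple \eqref{eq:pattern}, reduced modulo $n$, lies in $A$. The reduction affects at most $(a+b)n\leq2Tn\leq\eta n^2/2$ points $(x,y)$. The remaining ones give the required corners.
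\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $\eta=1/(2r^3)$, $T=T_\eta$, and $n=8r^3T$. In any $r$-coloring of $[n]^2$ some color class has density $\alpha\geq1/r$. Then $\alpha^3-\eta>0$, and Theorem~\ref{thm:count} applies.
\end{proof}

\begin{remark}
The rationals in $\cS$ have exponentially large heights, but there are only polynomially many of them. This is what gives a single exponential in \eqref{eq:T0bound}. The proof also works if $\cM_j$ is the set of all integers in $(Q^{2j},2Q^{2j}]$, but the resulting bound is then doubly exponential.
\end{remark}

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

We use the symmetric Lovász local lemma \cite[Ch.~5]{AS16}. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\leq1$, then with positive probability none of the events occurs.

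\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $q\leq r^2/50$ be a prime that does not divide $T$. Consider the triples
\[ \{(x,y),(x+a,y),(x,y+b)\}\subseteq(\Z/q\Z)^2,\qquad ab\equiv\pm T\pmod q. \]
Each consists of three distinct points. There are at most $2(q-1)$ pairs $(a,b)$, so each point lies in at most $6(q-1)$ triples. Thus each triple meets fewer than $18q$ triples, itself included.

Color the points independently and uniformly with $r$ colors. A given triple is monochromatic with probability $r^{-2}$, and $18eq/r^2\leq1$. By the local lemma, some coloring has no monochromatic triple. Its periodic extension to $\Z^2$ has no monochromatic corner with product $T$.

It follows that $T(r)$ is divisible by every prime $q\leq r^2/50$. Chebyshev's estimate now gives $\log T(r)\gtrsim r^2$ for $r\geq10$.
\end{proof}

Since both signs were allowed above, the same lower bound holds when the legs $a$ and $b$ may be negative and only $|ab|=T$ is required.

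\section{Proof of Theorem~\ref{thm:simplices}}

\begin{proof}[Proof of part \textup{(a)}]
Put
\[ K:=\lceil4d/\delta\rceil,\qquad\eta:=\tfrac12K^{-3d},\qquad T:=T_\eta\,(K!)^{d-2},\qquad n:=4T/\eta. \]
The numbers $T$ and $n$ satisfy the stated bound.

Call $z\in A$ \emph{isolated in direction $i$} if none of $z+\mathbf{e}_i,\ldots,z+K\mathbf{e}_i$ belongs to $A$. Two such points on a line parallel to $\mathbf{e}_i$ are more than $K$ apart, so there are at most $2n^d/K$ of them in total. Hence at least $\delta n^d/2\geq n^d/K$ points of $A$ are not isolated in any of the directions $3,\ldots,d$. By the pigeonhole principle, there are $a_3,\ldots,a_d\in[K]$ such that
\[ A':=\{z\in A : z+a_i\mathbf{e}_i\in A\text{ for }3\leq i\leq d\} \]
has at least $K^{-d}n^d$ elements.

Some slice of $A'$ parallel to $\mathbf{e}_1$ and $\mathbf{e}_2$ has density at least $K^{-d}$ in $[n]^2$. The number $T/(a_3\cdots a_d)$ is a multiple of $T_\eta$ and is at most $T$. Theorem~\ref{thm:count}, applied to this slice, gives points $z$, $z+a_1\mathbf{e}_1$, $z+a_2\mathbf{e}_2$ of $A'$ with $a_1a_2=T/(a_3\cdots a_d)$. The definition of $A'$ supplies the remaining vertices.
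\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Take $T$ and $n$ from part (a) with $\delta=1/r$, and put $\sigma:=(d!/T)^{1/d}\leq d$. If $R\geq dn$, then the grid $\sigma[n]^d$ lies in $[0,R]^d$. By part (a), its largest color class contains the vertices of a right-angled simplex with perpendicular edges $\sigma a_1\mathbf{e}_1,\ldots,\sigma a_d\mathbf{e}_d$. The volume of this simplex is $\sigma^dT/d!=1$. It remains to enlarge $C$.
\end{proof}

\appendix

\section{Proof of the square function estimate}\label{sec:appendix}

We use the following standard form of Weyl's inequality; see \cite[Prop.~4.3]{GT12}. There is an absolute integer $C_0\geq2$ such that, for $N\geq100$, $M\in\N$, and $\theta\in\R$,
\begin{equation}\label{eq:weyl}
\Bigl|\Av_{M<m\leq2M}e(\theta m^2)\Bigr|\geq\frac1N\quad\Longrightarrow\quad\|q\theta\|\leq\frac{N^{C_0}}{M^2}\ \text{ for some }q\in[N^{C_0}].
\end{equation}
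The next lemma replaces the average in \eqref{eq:weyl} by a much shorter one.

\begin{lemma}\label{lm:sampling}
For $N\geq100$ and $M\in\N$ there is a nonempty multiset $\cM$ of $O(N^2\log(NM))$ integers from $(M,2M]$ such that
\[ \Bigl|\Av_{m\in\cM}e(\theta m^2)-\Av_{M<m\leq2M}e(\theta m^2)\Bigr|\leq\frac1N\qquad\text{for all }\theta\in\R. \]
\end{lemma}

\begin{proof}
Let $\cM$ consist of $K$ independent uniform samples, and let $\Delta(\theta)$ be the difference of the two averages. The function $\Delta$ has period $1$ and Lipschitz constant at most $16\pi M^2<51M^2$. It therefore suffices to have $|\Delta|\leq1/(2N)$ at $102NM^2$ equally spaced points of $[0,1)$. By Hoeffding's inequality for the real and imaginary parts, this fails at a given point with probability at most $4\exp(-K/(16N^2))$. The union bound succeeds for some $K=O(N^2\log(NM))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:square}]
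Put $Q:=(N^{C_0+1})!$, and let $\cM_j$ be given by Lemma~\ref{lm:sampling} with $M=Q^{2j}$. Parts (a) and (b) are immediate.

For $\theta\in\R/\Z$ write $\theta_j:=Q^{2(N-j)}\theta$ and
\[ \mu_j(\theta):=\Av_{m\in\cM_j}e\bigl((gm^2+c_j)\theta_j\bigr),\qquad\rho_j(\theta):=\Av_{t\in[Q^{4j}]}e(t\theta_j). \]
By the spectral theorem, part (c) follows from the pointwise bound
\begin{equation}\label{eq:pointwise}
\sum_{j=1}^N|\mu_j(\theta)-\rho_j(\theta)|^2\leq5.
\end{equation}
Define
\[ \mathfrak{m}_j:=\{\theta:\|\theta_j\|\leq Q^{-1-4j}\},\qquad\mathfrak{M}_j:=\{\theta:\|Q\theta_j\|\leq Q^{2-4j}\}. \]

Suppose that $\theta\in\mathfrak{m}_j$. The integers $gm^2+c_j$ and $t$ are at most $4NQ^{4j}$ in absolute value. Hence both $\mu_j(\theta)$ and $\rho_j(\theta)$ are within $8\pi N/Q\leq1/N$ of $1$.

Suppose instead that $\theta\notin\mathfrak{M}_j$. Then $\|\theta_j\|>Q^{1-4j}$, and summing the geometric series gives $|\rho_j(\theta)|\leq1/Q$. We also have $|\mu_j(\theta)|<2/N$. Otherwise Lemma~\ref{lm:sampling} and \eqref{eq:weyl} would give $q\in[N^{C_0}]$ with $\|qg\theta_j\|\leq N^{C_0}Q^{-4j}$. Since $qg$ divides $Q$, this would imply $\|Q\theta_j\|\leq Q^{2-4j}$, contrary to our assumption.

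We have shown that $|\mu_j-\rho_j|\leq3/N$ outside $\mathfrak{M}_j\setminus\mathfrak{m}_j$. The identity $\theta_j=Q^2\theta_{j+1}$ gives
\[ \mathfrak{M}_{j+1}\subseteq\mathfrak{m}_j\subseteq\mathfrak{M}_j, \]
so the sets $\mathfrak{M}_j\setminus\mathfrak{m}_j$ are pairwise disjoint. The sum in \eqref{eq:pointwise} is thus at most $4+N(3/N)^2\leq5$.
\end{proof}

\section*{Declaration of AI usage}
The arguments and the text of this paper were produced by an AI system.

\end{document}
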